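\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\proof{\par\noindent{\bf Proof:\ }}
\newcommand\qed{\hfill$\blacksquare$\medskip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
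\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sca}{\mathcal{A}}
\newcommand{\scp}{\mathcal{P}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\begin{document}

\title{Regular traces and irreducible zero weight spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be an irreducible representation of a simple complex Lie group with Weyl group $W$. We show that the trace of any regular element of $W$ on the zero weight space of $V$ is either zero or, up to an explicit sign and constant, a single weight multiplicity for a smaller reductive Lie algebra. This removes the ellipticity hypothesis from Reeder's product formula. An example shows that regularity cannot be removed as well. We also determine, in every type, all $V$ whose zero weight space is irreducible under $W$. This answers a question of Humphreys and settles the case of $E_6$ left open by Reeder.
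\end{abstract}

\section{Introduction and statement of results}

Let $G$ be a simple complex Lie group, $T$ a maximal torus and $W$ its Weyl group. Each irreducible representation $V$ of $G$ gives a representation of $W$ on the zero weight space $V^T$. Two basic questions are to find the character of $V^T$ and to decide when $V^T$ is irreducible.

Kostant \cite{kostant} found that a Coxeter element has trace $0$ or $\pm1$ on $V^T$. Reeder \cite{reeder} wrote the trace of an arbitrary $w\in W$ as an alternating sum of partition functions weighted by roots of unity. He proved that when $w$ is both elliptic and regular, this sum collapses to a product of coroots. He then used the product to find the irreducible zero weight spaces of several groups of small rank.

Here we show that the sum collapses for every regular $w$, and we answer the second question for every $G$.

\subsection{Some basic notation}

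We take $G$ simply connected, with Lie algebras $\ft\subset\fg$, roots $R\supset R^+$, weight lattice $P$ and root lattice $Q$. The half-sums of the positive roots and coroots are $\rho$ and $\check\rho$, and $\vep$ is the sign character of $W$. A weight $\eta$ gives a character $e_\eta$ of $T$ and a weight space $V^\eta$. Fundamental weights $\om_i$ are numbered as in Bourbaki.

We write $V(\lam)$ for the irreducible representation with highest weight $\lam$. In character formulas we follow \cite{reeder} and put $V_\mu=V(\mu-\rho)$, for $\mu$ in the set $P_{++}$ of strictly dominant weights.

\subsection{Regular traces on zero weight spaces}\label{intro:reg}

An element $w\in W$ is {\it elliptic} if $\ft^w=0$, and {\it regular} if $\la w\ra$ permutes $R$ freely. Let $w$ be regular of order $m$. After conjugation, $w$ is an elliptic element of a standard parabolic subgroup $W_J$, with roots $R_J$. Put
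\[
\fs=\ft^w,\qquad R_\rho=\{\al\in R:\ \la\rho,\check\al\ra\in m\bz\},\qquad R_0=R_\rho\cap R_J.
\]
Let $\fg_\rho$ be the reductive Lie algebra with Cartan subalgebra $\ft$, roots $R_\rho$ and the corresponding coroots. Let $U_\nu$ be the irreducible $\fg_\rho$-module whose highest weight is $\nu$ minus the half-sum of $R_\rho^+=R_\rho\cap R^+$. With $\rho_0$ the half-sum of $R_0^+$, put
\[
d=\prod_{\al\in R_0^+}\frac{\la\rho,\check\al\ra}{m\la\rho_0,\check\al\ra}.
\]
This is a positive integer, by the Weyl dimension formula.

\begin{thm}\label{regular}
Let $w$ be regular of order $m$ and let $\mu\in P_{++}$. If the orbit $W\mu$ does not meet $\rho+mQ$, then $\tr(w,V_\mu^T)=0$. Otherwise there is a unique $v\in W$ such that $v\mu$ lies in $\rho+mQ$ and is dominant for $R_\rho^+$, and
\[
\tr(w,V_\mu^T)=\frac{\vep(v)}{d}\,\dim\,(U_{v\mu/m})^{\fs}.
\]
\end{thm}

Here $U^\fs$ is the subspace annihilated by $\fs$. If $w$ is elliptic then $\fs=0$, and the Weyl dimension formula gives back the product in \cite[Thm.~1.2]{reeder}. For the other regular elements, Theorem \ref{regular} evaluates the alternating sum of \cite[Thm.~1.4]{reeder} as one term of known sign. We prove it for every $w$-stable weight space (Theorem \ref{allweights}), so it determines the character of $V_\mu$ on the whole coset $wT$.

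The sign $\vep(v)$ depends only on $\mu+mQ$. One might hope to write the trace of every $w\in W$ as a periodic sign times a nonnegative quantity. This is impossible.

\begin{prop}\label{nonregular}
Let $G=\SL_5$ and let $w$ be a reflection. For every $N\geq1$ there is a coset of $NQ$ on which $\mu\mapsto\tr(w,V_\mu^T)$ takes both positive and negative values.
\end{prop}

\subsection{Irreducible zero weight spaces}

Let $Q_+$ be the monoid of dominant weights in $Q$. The space $Z(\lam)=V(\lam)^T$ is nonzero exactly when $\lam\in Q_+$. In types $B_n,C_n,D_n$ we put $\varpi_c=(1^c,0^{n-c})$ in the usual coordinates.

\begin{thm}\label{classification}
Let $0\neq\lam\in Q_+$. Then $Z(\lam)$ is irreducible under $W$ if and only if, up to a diagram automorphism, $\lam$ appears in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
\text{\rm type}&\lam\\ \hline
A_{n-1}&\text{a partition of $n$};\quad\text{a hook }(kn-j,1^j),\ k\geq1,\ 0\leq j\leq n-2;\\
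&5\om_2\ \text{ if }n=5\\
B_n\ (n\geq2)&\varpi_i\ \ (i\leq n)\\
C_n\ (n\geq3)&2\varpi_1;\quad\varpi_{2i}\ \ (2i\leq n)\\
D_n\ (n\geq4)&2\varpi_1;\quad\varpi_{2i}\ \ (2i\leq n);\quad\varpi_1+\varpi_n\ \text{ if $n$ is odd}\\
E_6&\om_2,\quad\om_1+\om_6,\quad3\om_1,\quad\om_1+\om_3\\
E_7&\om_1,\quad\om_6,\quad2\om_7\\
E_8&\om_1,\quad\om_8\\
F_4&\om_1,\quad\om_4\\
G_2&\om_1,\quad\om_2
\end{array}
\]
\end{thm}

A representation is called {\it small} if none of its weights is twice a root. The table has the following consequence.

\begin{cor}
If $G$ is not of type $A$ and $Z(\lam)$ is irreducible, then $V(\lam)$ is small. The irreducible representations of $W(E_6)$ that occur as a whole zero weight space have dimensions $1,6,20,24,64$. In particular the two representations of dimension $81$, left undecided in \cite{reeder}, do not occur.
\end{cor}

\subsection{Earlier work}

For $\GL_n$, Littlewood and Richardson (see \cite[\S7.3]{littlewood}), and later Prasad \cite{prasad}, factored characters at eigenvalues twisted by roots of unity. Analogues for the other classical groups are in \cite{ak,albion,kumari}. Many classical cases of Theorem \ref{regular} can be extracted from those identities by taking constant terms. Our reduction to the elliptic case is the same for all types. In the exceptional groups it adds the regular classes of orders $2,4,8$ in $E_6$ and $3,7,9$ in $E_7$.

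The algebra $\fg_\rho$ is the Lie algebra of the group $G(m)$ of Nadimpalli, Pattanayak and Prasad \cite{npp}. They use it to evaluate characters at the single element $\exp(2\pi i\check\rho/m)$, and they raise the problem of going beyond that element. Karmakar \cite{karmakar} evaluates characters at all involutions in type $E$. For non-elliptic $w$, the trace on $V^T$ depends on the character along a torus coset of positive dimension.

The question of which representations of $W$ are zero weight spaces is raised in Humphreys' survey \cite{humphreys}. For partitions of $n$, irreducibility is due to Gutkin \cite{gutkin} and Kostant \cite{kostant}. The zero weight spaces of the other small representations are computed in \cite{zero1,zero2}. The paper \cite{reeder} treats rank two, $A_3$, $D_4$, $F_4$ and part of $E_6$.

Le Floch and Smilga \cite{ls} determined when the long element of $W$ is a scalar on $V^T$. When $-1\in W$, Theorem \ref{classification} follows quickly from their theorem, and we borrow from them the idea of using Cartan products. Most of our work is in the remaining types $A_n$, $D_{2n+1}$ and $E_6$.

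\subsection{Organization of the paper}

Section \ref{sec:reg} proves Theorem \ref{regular} and Proposition \ref{nonregular}. Section \ref{sec:cartan} collects the facts we need about Cartan products. Section \ref{sec:irr} proves Theorem \ref{classification}.

\section{Regular traces}\label{sec:reg}

\subsection{The elliptic case}

Let $K$ be a simply connected semisimple group; we mark its data with a subscript $K$. Let $w\in W_K$ be elliptic and regular of order $m$, and put $t_K=\exp(2\pi i\check\rho_K/m)$. The component of $w$ in each simple factor is again elliptic and regular of order $m$. So the following facts, known for simple groups, hold for $K$.
\begin{itemize}
\item[(A)] Every representative of $w$ is $K$-conjugate to $t_K$ (\cite[Prop.~8]{rlyg}, \cite[\S3.1]{reeder}).
\item[(B)] If the irreducible character with highest weight $\xi-\rho_K$ is nonzero at $t_K$, then $W_K\xi$ meets $\rho_K+mQ_K$ (\cite[Thm.~1.2]{reeder}, which rests on \cite{thomae}).
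\item[(C)] Every element of $\rho_K+mP_K$ has a $W_K$-conjugate in $\rho_K+mQ_K$ (\cite[\S3.1]{reeder}).
\end{itemize}
Fact (C) comes from (A) in the simply connected group with the dual root system, since a central multiple of a representative of $w$ is another representative.

\subsection{The Weyl denominator on a regular coset}

Keep the notation of section \ref{intro:reg}. Write $\xi\in\ft^*$ as $\xi_J+\bar\xi$, with $\xi_J$ in the span of $R_J$ and $\bar\xi$ fixed by $W_J$. We identify $\bar\xi$ with the restriction of $\xi$ to $\fs$. A weight is fixed by $w$ exactly when it is fixed by $W_J$.

Let $L=C_G(\fs)$ and let $K$ be its derived group, which is simply connected. The element
\[
t=\exp(2\pi i\check\rho/m)
\]
is the product of $t_K$ and a central element of $L$. By (A), it is $L$-conjugate to a representative $\dot w$ of $w$. Hence $\Ad(\dot w)^m=1$, and for $x\in\fs$ we have
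\begin{equation}\label{coset}
\tr(te^x,V_\mu)=\tr(\dot we^x,V_\mu)=\sum_{\eta\in P,\ w\eta=\eta}\tr(\dot w,V_\mu^\eta)\,e^{\eta(x)}.
\end{equation}

Fix $\eta\in P$ with $w\eta=\eta$, and put
\[
\sigma=\rho+\eta,\qquad R_\sigma=\{\al\in R:\ \la\sigma,\check\al\ra\in m\bz\}.
\]
Let $\rho_\sigma$ be the half-sum of $R_\sigma^+$. Note that $R_\sigma\cap R_J=R_0$. Point stabilizers in reflection groups are generated by reflections. Applied to $W\ltimes mQ$, this shows that the stabilizer of $\sigma+mQ$ in $W$ is the Weyl group $W_\sigma$ of $R_\sigma$. Applied to $W_\sigma$, it shows that $W_0=W_\sigma\cap W_J$ is the Weyl group of $R_0$.

\begin{lemma}\label{denominator}
We have $\bar\rho=m\bar\rho_\sigma$, and for $x\in\fs$,
\[
\prod_{\be\in R^+\setminus R_J}\bigl(1-e_{-\be}(te^x)\bigr)=\prod_{\be\in R_\sigma^+\setminus R_J}\bigl(1-e^{-m\be(x)}\bigr).
\]
\end{lemma}

\proof Let $\fu^-$ be the sum of the root spaces $\fg_{-\be}$ for $\be\in R^+\setminus R_J$. It is $L$-stable, so the left side is $\det(1-\Ad(\dot we^x)\,|\,\fu^-)$. Now $\dot w$ permutes the root spaces in cycles of length $m$, and $\Ad(\dot w)^m=1$. So the determinant is the product of $1-e^{-m\be(x)}$ over one $\be$ from each cycle. Both assertions therefore follow from this claim: among the roots with a given nonzero restriction to $\fs$, exactly one in $m$ lies in $R_\sigma$.

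We prove the claim in the dual group $\wh G$, whose maximal torus has cocharacter lattice $P$. Let $\wh L$ be the Levi subgroup dual to $L$ and let $\hat t=\exp(2\pi i\sigma/m)$, so that $\hat t^m=1$. Since $\sigma_J=\rho_K$, fact (A) shows that $\hat t$ is $\wh L$-conjugate to a representative $\hat w$ of $w$.

Let $E$ be the irreducible representation of $\wh G$ whose highest weight is either the highest coroot or the highest short coroot. Its nonzero weights are all the coroots, or all the short coroots, each with multiplicity one. Let $E'\subset E$ be the eigenspace of a nontrivial character of the connected center of $\wh L$. Then $\hat w$ permutes the weight lines of $E'$ in cycles of length $m$, and $\hat w^m=1$. So the fixed space of $\hat w$ in $E'$ has dimension $\dim E'/m$. The same holds for $\hat t$, whose fixed space is spanned by the lines of weight $\check\be$ with $\be\in R_\sigma$.

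Using both choices of $E$ and subtracting, we get the proportion $1/m$ for each root length separately. Two roots of the same length agree on $\fs$ exactly when their coroots agree on the connected center of $\wh L$. This proves the claim. \qed

\subsection{The character formula}

Define $\fg_\sigma$ and its modules $U_\nu$ as in section \ref{intro:reg}, with $R_\sigma$ in place of $R_\rho$. Write $U[\kappa]$ for the $\fs$-weight space of weight $\kappa$ in $U$. Theorem \ref{regular} is the case $\eta=0$ of the following.

\begin{thm}\label{allweights}
If $W\mu$ does not meet $\sigma+mQ$, then $\tr(\dot w,V_\mu^\eta)=0$. Otherwise there is a unique $v\in W$ such that $v\mu$ lies in $\sigma+mQ$ and is dominant for $R_\sigma^+$, and
\[
\tr(\dot w,V_\mu^\eta)=\frac{\vep(v)\,e_\eta(t)}{d}\,\dim U_{v\mu/m}[\eta/m].
\]
\end{thm}

\proof For $\xi\in P$ put
\[
\chi_\xi=\frac{\sum_{u\in W_J}\vep(u)e_{u\xi-\rho}}{\prod_{\al\in R_J^+}(1-e_{-\al})}.
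\]
This is zero or, up to sign, an irreducible character of $L$. We have $\chi_{u\xi}=\vep(u)\chi_\xi$ for $u\in W_J$, and $\chi_\xi(te^x)=\chi_\xi(t)e^{(\xi-\rho)(x)}$ for $x\in\fs$. By the Weyl character formula, the character of $V_\mu$ times $\prod_{\be\in R^+\setminus R_J}(1-e_{-\be})$ equals $\sum_{y\in W_J\backslash W}\vep(y)\chi_{y\mu}$.

The $\bar\be$ for $\be\in R^+\setminus R_J$ lie in an open half-space. So we may define an unweighted partition function $\scp$ by the formal identity
\[
\prod_{\be\in R_\sigma^+\setminus R_J}(1-e^{-\bar\be})^{-1}=\sum_{\kappa\in\fs^*}\scp(\kappa)e^{-\kappa}.
\]
Using Lemma \ref{denominator} and taking the coefficient of $e^\eta$ in \eqref{coset}, we get
\begin{equation}\label{sum}
\tr(\dot w,V_\mu^\eta)=\sum_{y\in W_J\backslash W}\vep(y)\,\chi_{y\mu}(t)\,\scp\bigl(\ov{y\mu-\sigma}/m\bigr).
\end{equation}

Suppose the term of the coset $W_Jy$ is nonzero. By (B), we may choose $y$ in its coset so that $\xi=y\mu$ has $\xi_J\in\rho_K+mQ_K$. Since the value of $\scp$ is nonzero, $\bar\xi-\bar\sigma=m\bar q$ for some $q\in Q$. As $q_J\in P_K$, it follows that
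\[
\xi-mq\in\bar\sigma+\rho_K+mP_K.
\]
By (C), some $u\in W_J$ carries $\xi-mq$ into $\bar\sigma+\rho_K+mQ_K=\sigma+mQ_K$. Hence $u\xi\in\sigma+mQ$. This proves the vanishing statement.

Now suppose $W\mu$ meets $\sigma+mQ$. The elements of $W$ carrying $\mu$ into $\sigma+mQ$ form one coset $W_\sigma v$, and exactly one of them makes $\mu$ dominant for $R_\sigma^+$. We have just shown that only the cosets $W_Jyv$ with $y\in W_\sigma$ contribute to \eqref{sum}. These cosets are indexed by $W_0\backslash W_\sigma$.

To evaluate their terms, let $\xi\in\sigma+mQ$. Weyl's denominator identity for the coroots of $L$ gives the principal specialization
\[
\chi_\xi(\exp z\check\rho)=e^{z\la\xi-\rho,\check\rho\ra}\prod_{\al\in R_J^+}\frac{1-e^{-z\la\xi,\check\al\ra}}{1-e^{-z\la\rho,\check\al\ra}}.
\]
For $\al\in R_J$ we have $\la\xi,\check\al\ra\equiv\la\rho,\check\al\ra\bmod m$. Letting $z\to2\pi i/m$, we find
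\[
\chi_\xi(t)=e_\eta(t)\prod_{\al\in R_0^+}\frac{\la\xi,\check\al\ra}{\la\rho,\check\al\ra}=\frac{e_\eta(t)}{d}\,H(\xi/m),\qquad H(\nu)=\prod_{\al\in R_0^+}\frac{\la\nu,\check\al\ra}{\la\rho_0,\check\al\ra}.
\]
Put $\nu=v\mu/m$. Since $\bar\rho=m\bar\rho_\sigma$, equation \eqref{sum} becomes
\[
\tr(\dot w,V_\mu^\eta)=\frac{\vep(v)e_\eta(t)}{d}\sum_{y\in W_0\backslash W_\sigma}\vep(y)\,H(y\nu)\,\scp\bigl(\ov{y\nu-\rho_\sigma}-\eta/m\bigr).
\]
Finally, group the Weyl character formula for $U_\nu$ in the same way, along the centralizer of $\fs$ in $\fg_\sigma$, and restrict it to $\fs$. That centralizer has roots $R_0$ and dimension polynomial $H$. So the last sum is $\dim U_\nu[\eta/m]$. \qed

{\bf Example.\ } The long element $w_0$ of $W(E_6)$ is regular of order two and is not elliptic. Here $R_J$, $R_\rho$, $R_0$ have types $D_4$, $A_5\times A_1$, $4A_1$, and $d=2$. The space $\fs$ is the center of the subalgebra of $\mathfrak{sl}_6$ with three diagonal blocks of size two. Writing $U_{v\mu/2}=U'\boxtimes U''$ for $\mathfrak{sl}_6\times\mathfrak{sl}_2$, we get
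\[
\tr(w_0,V_\mu^T)=\tfrac12\,\vep(v)\,\dim(U')^\fs\cdot\dim U''.
\]
For the adjoint representation, $U'$ is trivial, $\dim U''=4$ and the trace is $-2$. For $V(\om_1+\om_6)$, we have $U'=\Lambda^3\bc^6$, $U''$ is trivial and the trace is $4$.

\subsection{A non-regular class}

Let $G=\SL_n$ and let $\lam$ be a partition of $kn$. Then $Z(\lam)$ is the $(k^n)$-weight space of the Schur module $S_\lam(\bc^n)$. The action of $W=S_n$ is that of the permutation matrices, twisted by $\vep^k$.

\begin{lemma}\label{stable}
If $\lam=(\lam_1,\nu)$ has at most $n$ parts and $\nu_1\leq k$, then $Z(\lam)\simeq\vep^k\otimes S_\nu(\ft)$.
\end{lemma}

\proof Expanding the Jacobi--Trudi determinant along its first row gives $s_\lam=\sum_i(-1)^ih_{\lam_1+i}\,s_{\nu/(1^i)}$. Each weight $\ga$ of $S_{\nu/(1^i)}(\bc^n)$ has all entries at most $k$. Tensor each vector of weight $\ga$ with the monomial of weight $(k^n)-\ga$. This identifies $S_{\nu/(1^i)}(\bc^n)$ with the $(k^n)$-weight space of $\Sym^{\lam_1+i}(\bc^n)\otimes S_{\nu/(1^i)}(\bc^n)$, compatibly with permutation matrices. Since $\bc^n=\ft\oplus\bc$, the alternating sum of the modules $S_{\nu/(1^i)}(\bc^n)$ is $S_\nu(\ft)$. \qed

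We now prove Proposition \ref{nonregular}. Take $n=5$ and $\mu=a_1\om_1+a\om_2+b\om_3+c\om_4\in\rho+Q$, with $a,c$ odd and $b$ even. If $a_1$ is large, Lemma \ref{stable} gives $\tr(w,V_\mu^T)=(-1)^ks_\nu(1,1,1,-1)$, where
\[
\nu+(3,2,1,0)=(l_1,l_2,l_3,l_4)=(a+b+c,\ b+c,\ c,\ 0).
\]
This value of $s_\nu$ is the determinant with rows $(l_i^2,\ l_i,\ 1,\ (-1)^{l_i})$, divided by its value $16$ at $l=(3,2,1,0)$. Expanding, we get
\[
\tr(w,V_\mu^T)=\frac{(-1)^k}{8}\,b\,(a+b+c)(a-c).
\]
Changing $a_1,a,c$ by multiples of $10N$ preserves $\mu+NQ$ and the parity of $k$, and it can give $a-c$ either sign. The proposition follows.

\section{Cartan products}\label{sec:cartan}

Let $\sca$ be the ring of regular functions on $G$ that are right invariant under a maximal unipotent subgroup. It is a graded ring $\sca=\bigoplus_\lam V(\lam)$, on which $G$ acts by automorphisms, and it is a unique factorization domain \cite[\S3]{pv}. Nonzero elements of a fundamental representation are irreducible in $\sca$, hence prime. For nonzero finite-dimensional subspaces $X,Y$ of this domain we have Hopf's classical inequality
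\begin{equation}\label{hopf}
\dim XY\geq\dim X+\dim Y-1.
\end{equation}
Put $z(\lam)=\dim Z(\lam)$. Then $z(\lam+\lam')\geq z(\lam)+z(\lam')-1$ for $\lam,\lam'\in Q_+$.

\begin{lemma}\label{squares}
If $\nu,\lam\in Q_+$ and $z(2\nu)>1$, then $Z(2\nu+\lam)$ is reducible.
\end{lemma}

\proof The split real form of $G$ is Zariski dense and contains representatives of $W$. Choose a nonzero $f\in Z(\nu)$ that is real on it. Then $\phi=\sum_{w\in W}(wf)^2$ is a nonzero $W$-invariant in $Z(2\nu)$. So $\phi Z(\lam)$ is a nonzero submodule of $Z(2\nu+\lam)$, and it is proper by \eqref{hopf}. \qed

\section{Irreducible zero weight spaces}\label{sec:irr}

\subsection{The entries of the table}

In type $A$, partitions of $n$ give irreducible zero weight spaces \cite{gutkin,kostant}. The hook $(kn-j,1^j)$ gives $\vep^k\otimes\Lambda^j\ft$, by Lemma \ref{stable}. For $n=5$, duality between $\GL_5$ and $\GL_2$ gives
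\[
Z(5\om_2)=\bigl((\Sym^2\bc^2)^{\otimes5}\bigr)^{\SL_2}=\bigl((\bc^3)^{\otimes5}\bigr)^{\SO_3}.
\]
The module $S_\pi(\bc^3)$ has a line of $\SO_3$-invariants if $\pi_1\equiv\pi_2\equiv\pi_3\bmod 2$, and no invariants otherwise. By Schur--Weyl duality, $Z(5\om_2)$ is the six-dimensional Specht module of shape $(3,1,1)$.

The other entries are small, and their zero weight spaces are known \cite{zero1,zero2}. In the exceptional types they are irreducible, with the following dimensions in the order of the table:
\[
E_6:\ 6,20,24,64;\qquad E_7:\ 7,27,21;\qquad E_8:\ 35,8;\qquad F_4:\ 4,2;\qquad G_2:\ 1,2.
\]

We recall the classical cases. Let $x_{\pm1},\dots,x_{\pm n}$, together with $x_0$ in type $B_n$, be the standard weight basis. In types $B_n$ and $D_n$, the space $Z(\varpi_i)$ is spanned by the vectors $\bigwedge_{j\in I}(x_j\wedge x_{-j})$ with $|I|=\lfloor i/2\rfloor$. These are wedged with $x_0$ if $i$ is odd, and are projected to a half of $\Lambda^n$ for $\varpi_n$ in type $D_n$. The resulting lines afford distinct characters of the subgroup of sign changes, and $S_n$ permutes them transitively. So $Z(\varpi_i)$ is irreducible. In type $C_n$, $Z(\varpi_{2i})$ is the Specht module of shape $(n-i,i)$ and $Z(2\varpi_1)=\ft$. In type $D_n$, $Z(2\varpi_1)$ is the reflection representation of $S_n$, spanned by the products $x_jx_{-j}\in\sca$ with the single relation $\sum x_jx_{-j}=0$. The entry $\varpi_1+\varpi_n$ is treated in section \ref{Dodd}.

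It remains to show that there are no other cases.

\subsection{Groups with $-1\in W$}

Suppose $-1\in W$ and $G\neq\SL_2$. If $Z(\lam)$ is irreducible then $-1$ acts on it by a scalar. By \cite[Main Theorem and Table 1]{ls}, this forces $\lam=k\nu$, where $\nu$ is either an entry of our table (up to a diagram automorphism) or the weight $2\om_3$ of $C_3$.

In each case $z(2\nu)>1$. This follows from \eqref{hopf} unless $z(\nu)=1$. That happens only for $\om_1$ in types $B_n$ and $G_2$, where $z(2\om_1)$ is $n$ and $3$ respectively. So $k=1$, by Lemma \ref{squares}.

In type $C_3$ we have $\Sym^2V(\om_3)=V(2\om_3)\oplus\fg$, so $z(2\om_3)=7-3=4$. The irreducible representations of $W(C_3)$ have dimension at most three. This excludes $2\om_3$ and proves Theorem \ref{classification} for these groups.

\subsection{$\SL_n$}

Write $\lam=\om_{c_1}+\dots+\om_{c_r}$, where $n>c_1\geq\dots\geq c_r\geq1$ and $\sum c_j=kn$. We call the $c_j$ the {\it columns} of $\lam$. Duality replaces $c_j$ by $n-c_j$ and $k$ by $r-k$. If $k=1$ or $r-k=1$, then $\lam$ or its dual is a partition of $n$. So we assume that $Z(\lam)$ is irreducible and that
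\[
k\geq2,\qquad r-k\geq2.
\]

Let $[I]$ be the minor of a generic $n\times n$ matrix on the rows in $I$ and the first $|I|$ columns. We identify $[I]$ with the corresponding basis vector of $\Lambda^{|I|}\bc^n$, and $\sca$ with the ring generated by the $[I]$ with $|I|<n$. A product $[I_1]\cdots[I_r]$ with $|I_j|=c_j$ lies in $Z(\lam)$ if every index occurs $k$ times. We let $S_n$ permute the rows; the twist by $\vep^k$ does not affect irreducibility.

\begin{lemma}\label{columns}
At least $r-1$ of the columns are equal.
\end{lemma}

\proof Suppose not. Then $n\geq3$, $c_1>c_{r-1}$ and $c_2>c_r$. For $F\subset\{n-1,n\}$ and $0\leq c-|F|\leq n-2$, put $[c;F]=[\{1,\dots,c-|F|\}\cup F]$. This is a highest weight vector for $\GL_{n-2}$. For $c\neq c'$ the products
\[
[c;n-1]\,[c';n]\qquad\text{and}\qquad[c;n]\,[c';n-1]
\]
have the same weight. By unique factorization they span a plane $X(c,c')$. By \eqref{hopf}, the space $X=X(c_1,c_{r-1})X(c_2,c_r)$ has dimension at least three.

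We next choose sets $F_j$ for $3\leq j\leq r-2$, with $[c_j;F_j]$ defined and $\sum|F_j|=2k-4$. The only constraints are that $|F_j|\geq1$ if $c_j=n-1$, and $|F_j|\leq1$ if $c_j=1$. Let $s$ and $s'$ count these two kinds of $j$. Every total from $s$ to $2(r-4)-s'$ can be attained. If $s\geq2k-3$, then $c_1=c_2=n-1$ as well, and
\[
kn\geq(2k-1)(n-1)+2=kn+(k-1)(n-2)+1,
\]
which is false. So $s\leq2k-4$, and dually $s'\leq2(r-k)-4$. Hence the total $2k-4$ can be attained. An even number of the $F_j$ are singletons, so we can arrange that each of $n-1$ and $n$ occurs $k-2$ times.

Now $X\cdot\prod_j[c_j;F_j]$ consists of $\GL_{n-2}$-highest weight vectors of a single weight $(\nu,k,k)$, with $|\nu|=k(n-2)$. They generate at least three copies of $S_\nu(\bc^{n-2})$, and $(k^{n-2})$ is a weight of that module. So some irreducible representation of $S_{n-2}$ occurs at least three times in $Z(\lam)$. By Young's branching rule, it can occur at most twice in an irreducible representation of $S_n$. \qed

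Thus $\lam=a\om_p+\om_q$, where $a=r-1\geq3$ and $ap+q=kn$; we allow $q=p$. If $p=1$ or $p=n-1$, then $\lam$ or its dual is a hook. So by duality we may assume $2\leq p\leq n/2$. We must show that $n=5$ and $\lam=5\om_2$.

\medskip
{\bf Case 1: $n\neq5$ and $q\leq n-2$.\ } We first mark $2k$ of the columns, so that the marked ones are at least $2$ and the unmarked ones are at most $n-4$. If $p=n/2$, then $q=p$ and $r=2k$, and we mark them all. Otherwise $n\geq6$ and $p\leq n-4$. If $q\geq2$ we mark $q$ and $2k-1$ others, which is possible because $2k=2(ap+q)/n<a+2$. If $q=1$ then $2k\leq(a(n-1)+2)/n<a$, and we mark $2k$ columns equal to $p$.

Into the marked sets $I_j$ put the pairs
\begin{equation}\label{pairs}
\{1,2\}\text{ and }\{3,4\},\ \ k-1\text{ times each};\qquad\{2,3\}\text{ and }\{1,4\},\ \text{ once each}.
\end{equation}
Each $I_j$, marked or not, still needs at most $n-4$ elements, and $k(n-4)$ are needed in all. Fill the sets one after another from the periodic sequence $5,6,\dots,n,5,6,\dots$. No set receives an index twice, and we obtain $f=\prod_j[I_j]\in Z(\lam)$.

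As a function of the rows $u_1,\dots,u_n$, the product $f$ vanishes if $u_1=u_2$, if $u_2=u_3$, or if $u_3=u_4$. Let
\[
x=(u,u,v,v,u_5,\dots,u_n),
\]
with the vectors otherwise generic. Then $f(x)=0$, and $f(\tau x)=0$ for every transposition $\tau$ other than $(23)$ and $(14)$. These two give $f(u,v,u,v,\dots)$ and $f(v,u,v,u,\dots)$. The values are nonzero, since every minor has distinct generic rows. They are equal, since exchanging $u$ and $v$ changes the sign of exactly $2k$ minors. Hence $\sum_\tau\tau f$ does not vanish at $x$, so it is not a multiple of $f$. But $\sum_\tau\tau$ is central in the group algebra, which contradicts Schur's lemma.

\medskip
{\bf Case 2: $n\neq5$, $q=n-1$ and $k\geq3$.\ } Now $ap=(k-1)n+1$. So $p<n/2$, $p\leq n-4$ and $2(k-1)<a$. Apply the construction of Case 1 to the $a$ columns equal to $p$, with $k-1$ in place of $k$ in \eqref{pairs}. This gives a product $f_0$ of $p\times p$ minors. After relabelling $5,\dots,n$, the index $n$ occurs in it $k$ times and every other index $k-1$ times. Put $g=[1,\dots,n-1]$, so that $f=f_0g\in Z(\lam)$.

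Choose $x$ so that rows $1,2$ agree in their first $p$ entries, as do rows $3,4$, and so that $x$ is otherwise generic. The first $p$ columns of rows $1,\dots,n-1$ have rank $p$, so $g(x)\neq0$. Both $(23)$ and $(14)$ change the sign of $g$. As in Case 1, we get $f(x)=0$ and $\sum_\tau f(\tau x)\neq0$, a contradiction.

\medskip
{\bf Case 3: $q=n-1$ and $k=2$.\ } Here $ap=n+1$, and Pieri's rule gives
\[
V(a\om_p)\otimes V(\om_{n-1})=V(\lam)\oplus V\bigl((a-1)\om_p+\om_{p-1}\bigr).
\]
Up to a sign twist, the zero weight space on the left is induced from $S_{n-1}$ acting on the $(1^{n-1},2)$-weight space of $V(a\om_p)$. By the branching rule for $\GL_{n-1}$, that space is the Specht module of shape $(a^{p-1},a-2)$. This shape has three addable boxes, so the induced module has three irreducible constituents. The last summand on the right corresponds to a partition of $n$ and accounts for just one of them. So $Z(\lam)$ is reducible.

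\medskip
{\bf Case 4: $n=5$.\ } Here $p=2$ and $5$ divides $2a+q$. If $a=3$ we are in Case 3, and if $a=4$ then $\lam=5\om_2$. If $a\geq5$, then $\lam$ is a positive multiple of $5\om_2$ plus one of
\[
2\om_2+\om_1,\qquad\om_2+\om_3,\qquad3\om_2+\om_4,\qquad5\om_2.
\]
Each of these has $z\geq2$, so $z(\lam)\geq7$ by \eqref{hopf}. The irreducible representations of $S_5$ have dimension at most six. This completes type $A$.

\subsection{$\Spin_{2n}$ for odd $n\geq5$}\label{Dodd}

We have $W=A\rtimes S_n$, where $A$ consists of the products of an even number of the exchanges $x_j\leftrightarrow x_{-j}$. For $I\subset\{1,\dots,n\}$, let $\psi_I$ be the character of $A$ that counts exchanges in $I$ modulo two. Then $\psi_I=\psi_{I^c}$. Two characters $\psi_I,\psi_{I'}$ are $W$-conjugate exactly when $|I|=|I'|$ or $|I|+|I'|=n$.

Let $\Sigma(\lam)$ be the set of characters of $A$ occurring in $Z(\lam)$, and let $Z(\lam)_I$ be the $\psi_I$-eigenspace. By Clifford theory, $Z(\lam)$ is irreducible exactly when $\Sigma(\lam)$ is one orbit and, for $\psi_I\in\Sigma(\lam)$, the space $Z(\lam)_I$ is irreducible under the stabilizer of $I$ in $S_n$.

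For odd $c\leq n$, an index $j$, and a set $I$ with $j\notin I$ and $|I|=(c-1)/2$, let
\[
p_{\pm j,I}=x_{\pm j}\wedge\bigwedge_{i\in I}(x_i\wedge x_{-i})\ \in\ V(\varpi_c).
\]
When $c=n$ we project to the half $V(\varpi_n)$ of $\Lambda^n$. The projection is nonzero, because an exchange at an index other than $j$ preserves the wedge up to sign and interchanges the two halves.

First we check the entry $\varpi_1+\varpi_n$. Put $h=(n-1)/2$. We have $\bc^{2n}\otimes V(\varpi_n)=V(\varpi_1+\varpi_n)\oplus V(\varpi_{n-1})$. The zero weight space on the left is the direct sum over $j$ of the spans of the vectors $x_{\pm j}\otimes p_{\mp j,I}$. The $j$-th summand affords each $\psi_I$ with $j\notin I$, $|I|=h$ exactly once, and no other character. So the $\psi_I$-eigenspace is a sum of $h+1$ lines, permuted doubly transitively by the stabilizer of $I$. It therefore has at most two irreducible constituents. One belongs to $Z(\varpi_{n-1})$, so $Z(\varpi_1+\varpi_n)$ is irreducible.

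\begin{lemma}\label{oneorbit}
Let $\lam',\lam''\in Q_+$. If $\Sigma(\lam'+\lam'')$ is one orbit, then one of $\Sigma(\lam'),\Sigma(\lam'')$ is $\{1\}$ and the other is one orbit.
\end{lemma}

\proof Since $\sca$ is a domain, $\Sigma(\lam'+\lam'')\supset\Sigma(\lam')\Sigma(\lam'')$. Suppose the two factors contain nontrivial characters $\psi_I$ and $\psi_{I'}$, say with $1\leq|I|\leq|I'|\leq h$. Put $e=|I'|-|I|$. Conjugating $I$, we can give the symmetric difference of $I$ and $I'$ either size $e$ or size $e+2$. The two products are not conjugate, since $n$ is odd. So one factor is $\{1\}$, and the other is contained in $\Sigma(\lam'+\lam'')$. \qed

\begin{lemma}\label{oddblocks}
Let $n\geq a\geq b$ be odd. If $\Sigma(\varpi_a+\varpi_b)$ is one orbit, then $(a,b)$ is $(1,1)$ or $(n,1)$.
\end{lemma}

\proof Take $I,I'\subset\{2,\dots,n\}$ of sizes $(a-1)/2$ and $(b-1)/2$, with symmetric difference $D$. The products
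\[
f=p_{1,I}\,p_{-1,I'},\qquad f'=p_{-1,I}\,p_{1,I'}
\]
span an $A$-stable subspace of $Z(\varpi_a+\varpi_b)$. It affords at least one of $\psi_D$ and $\psi_{D\cup\{1\}}$, and it affords both if $f$ and $f'$ are independent.

If $a=b\geq3$, we can take $|D|=0$ or $|D|=2$. The resulting characters are not conjugate, since $n\geq5$.

If $a>b$, then $\varpi_b$ is fundamental and the prime $p_{-1,I'}$ does not divide $f'$. So $f$ and $f'$ are independent. Taking $I'\subset I$, we get characters indexed by sets of sizes $(a-b)/2$ and $(a-b)/2+1$. They are conjugate only if $a-b+1=n$. \qed

Now let $Z(\lam)$ be irreducible. After a diagram automorphism, $\lam$ is a sum of weights $\varpi_{2i}$ and weights $\varpi_a+\varpi_b$ with $a,b$ odd. The sets $\Sigma(\varpi_{2i})$ and $\Sigma(\varpi_1+\varpi_n)$ contain nontrivial characters. So the two lemmas give
\[
\lam=2j\varpi_1+\lam_0,\qquad\lam_0\in\{0,\ \varpi_{2i},\ \varpi_1+\varpi_n\}.
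\]
By Lemma \ref{squares}, $j\leq1$. Suppose $j=1$ and $\lam_0\neq0$, and choose $1\neq\psi_I\in\Sigma(\lam_0)$. The element $\phi=\sum_{i\in I}x_ix_{-i}$ of $Z(2\varpi_1)$ is nonzero and is fixed by the stabilizer of $I$. So $\phi\,Z(\lam_0)_I$ is a nonzero submodule of $Z(\lam)_I$. It is proper, by \eqref{hopf} applied to $Z(2\varpi_1)Z(\lam_0)_I\subset Z(\lam)_I$. This contradiction leaves only the entries of the table.

\subsection{$E_6$}

Let $L$ be the standard Levi subgroup of type $D_4$, with Weyl group $W_L$, and put
\[
\de(\lam)=\dim V(\lam)^L\leq\dim Z(\lam)^{W_L}.
\]
The main point is that $\de(\lam)$ is never zero on $Q_+$. We write $E_\al$ for a root vector and $\theta$ for the highest root.

The derived group of $L$ fixes three weight vectors $x_1,x_2,x_3$ in the $27$-dimensional representation $V(\om_1)$. Their weights satisfy $\ga_1+\ga_2+\ga_3=0$. The $270$ ordered triples of weights with sum zero form one $W$-orbit, with stabilizer $W_L$. So $\Ind_{W_L}^W1$ is the zero weight space of
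\[
V(\om_1)^{\otimes3}=V(0)+2V(\om_2)+3V(\om_1+\om_6)+V(3\om_1)+2V(\om_1+\om_3)+V(\om_4).
\]
These summands are small. By \cite{zero1}, their zero weight spaces are irreducible, except that $Z(\om_4)$ has two constituents, of dimensions $15$ and $30$. Naming the constituents by their dimensions, we have
\begin{equation}\label{ind}
\Ind_{W_L}^W1={\bf1}+2\cdot{\bf6}+3\cdot{\bf20}+{\bf24}+2\cdot{\bf64}+{\bf15}+{\bf30}.
\end{equation}
In a small representation, a zero weight vector fixed by the reflection in $\al$ is killed by $E_{\pm\al}$. So $V(\lam)^L=Z(\lam)^{W_L}$ for these summands, and \eqref{ind} gives their values of $\de$.

The weights $\om_1,\om_5$ lie in one nonzero class of $P/Q\simeq\bz/3$, the weights $\om_3,\om_6$ lie in the other, and $\om_2,\om_4\in Q$. So $Q_+$ is generated by the weights in the next lemma and their duals.

\begin{lemma}\label{delta}
The generators of $Q_+$ have the following values of $\de$.
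\[
\begin{array}{l|c}
\lam&\de(\lam)\\ \hline
3\om_1,\quad3\om_5&\geq1\\
\om_2,\quad\om_4,\quad\om_1+\om_3&2\\
\om_1+\om_6,\quad2\om_1+\om_5,\quad\om_1+2\om_5,\quad\om_3+\om_5&\geq3
\end{array}
\]
\end{lemma}

\proof The five small cases were found above. Let $x_i^*\in V(\om_6)$ have weight $-\ga_i$. For $\{i,j,k\}=\{1,2,3\}$ with $j<k$, put
\[
y_i=x_j^*\wedge x_k^*\in\Lambda^2V(\om_6)=V(\om_5),\qquad y_i^*=x_j\wedge x_k\in\Lambda^2V(\om_1)=V(\om_3).
\]
These have weights $\ga_i$ and $-\ga_i$, and they are fixed by the derived group of $L$. So $y_1y_2y_3$ is an $L$-invariant in $V(3\om_5)$. The three invariants $y_ix_jx_k$ in $V(2\om_1+\om_5)$ are independent, because each prime $x_i$ divides all but one of them. The same argument applies to the invariants $x_iy_jy_k$ in $V(\om_1+2\om_5)$.

Finally consider the invariants $y_iy_i^*$ in $V(\om_3+\om_5)$. For a root $\al$ outside $L$, the numbers $\la\ga_l,\check\al\ra$ are $0,1,-1$ in some order, and every order occurs. Choose $\al$ giving these values at $l=i,j,k$. Among the six vectors $x_l,x_l^*$, the operator $E_\al$ kills all but $x_k$ and $x_j^*$, and $E_\al^2$ kills all six. Since $\ga_j-\ga_k$ is not a root, $E_\al y_i$ and $E_\al y_i^*$ are nonzero. So $E_\al^2$ kills $y_jy_j^*$ and $y_ky_k^*$, but not $y_iy_i^*$. This proves independence. \qed

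\begin{lemma}\label{threeomega}
For every $\lam\in Q_+$, the representation $Z(3\om_5+\lam)$ is reducible.
\end{lemma}

\proof The vector $f=y_1y_2y_3$ involves each $x_i^*$ twice. Each $E_\al$ kills all but at most one of the $x_i^*$, and $E_\al^2$ kills all three. So $E_\al^3f=0$ for every root $\al$. On the other hand,
\[
3\om_5-3\theta=\al_1+2\al_3+3\al_4+4\al_5+2\al_6.
\]
So $3\theta$ is a weight of $V(3\om_5)$, and $E_\theta^3f_0\neq0$ for some $f_0\in Z(3\om_5)$.

Let $s$ be maximal with $E_\theta^sZ(\lam)\neq0$, and choose $g\in Z(\lam)$ with $E_\theta^sg\neq0$. All roots are conjugate to $\theta$. So the Leibniz rule gives $E_\al^{s+3}(fg)=0$ for every $\al$, while $E_\theta^{s+3}(f_0g)\neq0$. The common kernel of the operators $E_\al^{s+3}$ is thus a proper nonzero $W$-submodule of $Z(3\om_5+\lam)$. \qed

\begin{lemma}\label{injective}
We have $z(3\om_1+\om_2)\geq144$.
\end{lemma}

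\proof We show that multiplication $\ft\otimes Z(3\om_1)\to Z(3\om_1+\om_2)$ is injective. An element $h\in\ft\subset V(\om_2)$ is the function $g\mapsto(h,\Ad(g)E_\theta)$, where $(\ ,\ )$ is the Killing form. The functions in $V(3\om_1)$ transform on the right by a character of a maximal parabolic subgroup $\Pi$ of type $D_5$. The nilradical $\fu$ of $\mathfrak p=\operatorname{Lie}\Pi$ is irreducible under $\Pi$, so it is spanned by $\Ad(\Pi)E_\theta$.

Suppose $\sum h_if_i=0$, where $\{h_i\}$ is a basis of $\ft$ and $f_i\in Z(3\om_1)$. Evaluating on $g\Pi$, we see that $\sum f_i(g)h_i$ is orthogonal to $\Ad(g)\fu$. It therefore lies in $\ft\cap\Ad(g)\mathfrak p$. This intersection is zero for generic $g$, because a generic point of $G/\Pi$ has finite stabilizer in $T$. So every $f_i$ is zero. \qed

Now let $\lam\neq0$ and let $Z(\lam)$ be irreducible. Write $\lam=\sum\lam_i$ as a sum of generators. By Lemma \ref{delta} and \eqref{hopf},
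\begin{equation}\label{deltasum}
\de(\lam)\geq1+\sum_i\bigl(\de(\lam_i)-1\bigr)\geq1.
\end{equation}
By Frobenius reciprocity, $Z(\lam)$ occurs in \eqref{ind} with multiplicity at least $\de(\lam)$. In particular $z(\lam)\leq64$ and $\de(\lam)\leq3$.

Suppose $\de(\lam)=3$. Then $Z(\lam)={\bf20}$ and $V(\lam)^L=Z(\lam)^{W_L}$. Let $M\supset L$ be a Levi subgroup of type $D_5$. The permutation representation on the $27$ weights is $\Ind_{W_M}^W1={\bf1}+{\bf6}+{\bf20}$. So $Z(\lam)$ contains a nonzero vector fixed by $W_M$. This vector is also fixed by $L$, hence by $M$. Since $M$ is a symmetric subgroup, the Cartan--Helgason theorem gives $\lam=a\om_2+b(\om_1+\om_6)$; see \cite[Tabelle 1]{kramer}. By Lemma \ref{squares}, $a,b\leq1$. If $a=b=1$ then $z(\lam)\geq25$, and if $b=0$ then $z(\lam)=6$. So $\lam=\om_1+\om_6$.

Suppose $\de(\lam)\leq2$. By \eqref{deltasum}, no $\lam_i$ comes from the last row of Lemma \ref{delta}, and at most one comes from the middle row. By Lemma \ref{threeomega} and its dual, the others are $3\om_1$ or $3\om_6$. Lemma \ref{squares} shows that neither of these is repeated. They cannot both occur, since their sum is $3(\om_1+\om_6)$, which would force $\de(\lam)>3$. So up to duality, $\lam$ is one of $\om_2,\ \om_4,\ \om_1+\om_3,\ 3\om_1$, or else
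\[
\lam=3\om_1+\nu,\qquad\nu\in\{\om_2,\ \om_4,\ \om_1+\om_3,\ \om_5+\om_6\}.
\]
In the latter case $z(\lam)>64$. For $\nu=\om_2$ this is Lemma \ref{injective}, and for the other three, \eqref{hopf} gives $z(\lam)\geq24+45-1$. Since $Z(\om_4)$ is reducible, only the entries of the table remain. This completes the proof of Theorem \ref{classification}.

\end{document}
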